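\documentclass[runningheads,10pt]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{Unavoidable butterfly minors in strongly connected digraphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Unavoidable butterfly minors}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A digraph is \emph{unavoidable} if it is a butterfly minor of every strongly connected digraph of sufficiently large chromatic number. By a theorem of Bondy, all subdivisions of a directed cycle are unavoidable. We determine exactly which digraphs share this property. We prove that

\smallskip
\begin{itemize}
\item every strongly connected digraph of large chromatic number has one of three butterfly minors: a prescribed oriented tree with an apex that receives an arc from each vertex and sends one arc back, the converse of such a digraph, or a long directed path with all backward arcs;
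\item all subdivisions of $H$ are unavoidable if and only if either $H$ has at most one (arbitrarily oriented) cycle, or $H$ has at most two directed cycles, a vertex that lies on all cycles and is a source of none, and a vertex that lies on all cycles and is a sink of none.
\end{itemize}
This also settles the corresponding question for topological minors when $H$ is strongly connected, and when $H$ is subcubic with in- and out-degrees at most two. The proof uses out-trees that resemble the locally optimal out-branchings of Alon, Fomin, Gutin, Krivelevich and Saurabh.
\end{abstract}

\section{Introduction}\label{introsec}

We study which digraphs must appear in a strongly connected, or \emph{strong}, digraph of large chromatic number. The chromatic number $\chi(D)$ of a digraph $D$ is that of its underlying graph. Unless it is called directed, a \emph{cycle} may be oriented arbitrarily, and two opposite arcs count as a cycle. A vertex is a \emph{source} (\emph{sink}) of a cycle if both of its arcs on the cycle leave (enter) it. The \emph{blocks} of a non-directed cycle are its maximal directed subpaths.

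An arc is \emph{contractible} if it is the only arc leaving its tail or the only arc entering its head. A \emph{butterfly minor} of $D$ is a digraph obtained from $D$ by deleting vertices and arcs and contracting contractible arcs \cite{JRST}. We call $H$ \emph{unavoidable} if it is a butterfly minor of every strong digraph of sufficiently large chromatic number. We call $H$ \emph{topologically unavoidable} if every such digraph contains a subdivision of $H$. The second property implies the first.

Without a connectivity assumption the picture is simple. Burr \cite{Burr} showed that large chromatic number forces every oriented tree; see \cite{BGR,FLC} for recent bounds. Nothing beyond forests is forced, since Cohen, Havet, Lochet and Nisse \cite{CHLN} constructed acyclic digraphs of large chromatic number in which all cycles have many blocks.

Strong digraphs behave differently. Bondy \cite{Bondy} proved in 1976 that a strong digraph of chromatic number $k\ge2$ has a directed cycle of length at least $k$. Which other digraphs are forced in this way, with their arcs replaced by arbitrarily long directed paths? This question has been studied one family at a time. Answering a question from \cite{AHT}, the authors of \cite{CHLN} showed that cycles with two blocks are topologically unavoidable (see also \cite{KKMP,ZLWC}), and they asked about all other cycles. Some cycles with four or six blocks, several of length one, are treated in \cite{AZ,AZA,CHLN}. A \emph{$(p+q)$-bispindle} consists of $p$ directed paths from a vertex $x$ to a vertex $y$ and $q$ directed paths from $y$ to $x$, all internally disjoint. Cohen, Havet, Lochet and Lopes \cite{CHLL} showed that $(3+0)$- and $(2+2)$-bispindles are not topologically unavoidable, and conjectured that $(2+1)$-bispindles are. The cases in which one of the three paths has length one appear in \cite{AlM,CHLL}. We are not aware of an earlier characterization, even a conjectural one.

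Here we answer the general question for butterfly minors. Call a vertex an \emph{in-hub} of $H$ if it lies on all cycles of $H$ and is a source of none. Call it an \emph{out-hub} if it lies on all cycles and is a sink of none. We prove that \emph{all subdivisions of $H$ are unavoidable if and only if either $H$ has at most one cycle, or $H$ has an in-hub, an out-hub and at most two directed cycles}. For example, any number of paths from a source to a sink, oriented arbitrarily in between and carrying arbitrary trees, form an unavoidable digraph. So do two long directed cycles glued at a vertex. Three such cycles do not, and neither do two cycles with long blocks glued at a common source.

The positive part comes from a structure theorem. For an oriented tree $F$ and $u\in V(F)$, let $\In(F,u)$ be obtained from $F$ by adding an \emph{apex} $a$, the arcs $va$ for all $v\in V(F)$, and the arc $au$. Let $\Out(F,u)$ be obtained by adding instead all arcs $av$ and the arc $ua$. Let $B_t$ have vertices $1,\ldots,t$, the arcs $(i,i+1)$, and all arcs $(j,i)$ with $i<j$. We show that a strong digraph of large chromatic number has a prescribed butterfly minor of one of these three kinds. None of the three can be left out.

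For topological minors, the same characterization holds for all $H$ with in- and out-degrees at most two and total degrees at most three. Among strong digraphs $H$ of arbitrary degrees, only directed cycles and $(2+1)$-bispindles have all their subdivisions topologically unavoidable. The questions of \cite{CHLL,CHLN} mentioned above are special cases. For the remaining digraphs $H$ we obtain only a necessary condition in the topological setting.

Our approach has a parallel in the work of Alon, Fomin, Gutin, Krivelevich and Saurabh \cite{AFGKS} on out-branchings with many leaves. They take an out-branching in which no exchange of arcs gains a leaf, sort the other arcs by their position relative to it, and find either many leaves or a bound on the pathwidth. We work with the chromatic number in place of the pathwidth. In our out-trees, no exchange of arcs creates a leaf outside a given set of terminals. The leaves then provide disjoint ways out of a subdigraph of large chromatic number, and backward arcs are again handled separately.

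We use several known ideas. Contracting strong subdigraphs and coloring each type of arc separately appear in \cite{CHLL,CHLN,KKMP}. Cutvertices of rooted digraphs were used for out-trees with many leaves in \cite{DT}. Lemma~\ref{interval} is a result of Bourneuf, Cocquet, Tang and Thomass\'e \cite{BCTT}. Our negative results use a rooted version of Burling's construction \cite{Burling}, whose orientations and holes were studied by Pournajafi and Trotignon \cite{PT}.

\smallskip
Section~\ref{prelim} collects notation and standard facts, and Section~\ref{losec} introduces locally optimal out-trees. Section~\ref{cbsec} bounds the chromatic number of ordered digraphs. The structure theorem is proved in Section~\ref{strsec} and the characterization in Section~\ref{charsec}. Section~\ref{dopsec} lists what remains open.

\section{Preliminaries}\label{prelim}

Digraphs are finite and have no loops or parallel arcs. The \emph{converse} of a digraph is obtained by reversing all arcs. A set $S\subseteq V(D)$ is \emph{strong} if $D[S]$ is strong. A \emph{subdivision} of $H$ replaces its arcs by internally disjoint directed paths. We write $H^\circ$ for the subdivision in which all these paths have length two.

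An \emph{out-tree} (\emph{in-tree}) is a rooted tree with all arcs directed away from (towards) the root. A spanning one is an \emph{out-branching} (\emph{in-branching}). The \emph{leaves} of an out-tree $T$ are its vertices of out-degree zero, and $T(v)$ is the subtree formed by $v$ and its descendants. A \emph{preorder} of $T$ is an ordering of its vertices in which each $T(v)$ is an interval starting at $v$. An arc from a vertex to one of its ancestors is \emph{backward} for $T$.

The following facts are standard. The second is the Gallai--Roy theorem, see \cite{BG}. The third holds because the symmetric difference of two distinct cycles contains a cycle.

\begin{fact}\label{basic}
\begin{itemize}
\item[(a)] For digraphs on a common vertex set, $\chi(G\cup G')\le\chi(G)\chi(G')$.
\item[(b)] If $\chi(G)>m$, then $G$ has a directed path with $m$ arcs.
\item[(c)] If some arc lies on all cycles of $G$, then $G$ has at most one cycle.
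\end{itemize}
\end{fact}

A \emph{model} of $H$ in $D$ assigns to each $v\in V(H)$ an in-tree $I_v$ and an out-tree $O_v$ of $D$ that share their root and no other vertex. The trees $I_v\cup O_v$ must be pairwise disjoint. The model also assigns to each arc $vw$ of $H$ an arc of $D$ from $O_v$ to $I_w$.

\begin{proposition}[\cite{AKKW}]\label{model}
A digraph $H$ is a butterfly minor of $D$ if and only if $H$ has a model in $D$.
\end{proposition}

Let $M$ be the subdigraph formed by the trees and the assigned arcs of a model. Each cycle $C$ of $H$ has a \emph{lift} in $M$. This is the cycle formed by the arcs assigned to the arcs of $C$ and the paths that join them inside the trees. If $v$ is a source of $C$, then the path inside $I_v\cup O_v$ lies in $O_v$. If $v$ is neither a source nor a sink of $C$, then this path is directed and passes through the root.

Suppose that all vertices of a digraph are reachable from a root $s$. A vertex $x$ \emph{dominates} $y$ if every directed path from $s$ to $y$ contains $x$. Let $\Delta(x)$ be the set of vertices dominated by $x$, including $x$ itself. Domination is a partial order, and a \emph{chain} will mean a chain in this order. We use the following elementary properties.

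\begin{fact}\label{dom}
\begin{itemize}
\item[(a)] The vertices that dominate a given vertex form a chain.
\item[(b)] A directed path from a vertex outside $\Delta(x)$ to a vertex of $\Delta(x)$ contains $x$. Every vertex of $\Delta(x)$ is reachable from $x$ inside $\Delta(x)$.
\item[(c)] If $T$ is an out-branching rooted at $s$, then $\Delta(x)\subseteq V(T(x))$.
\end{itemize}
\end{fact}

\section{Locally Optimal Out-Trees}\label{losec}

Let $D$ be a strong digraph and let $S$ be a nonempty strong set with $S\neq V(D)$. A \emph{terminal} is a vertex outside $S$ with an out-neighbor in $S$. At least one terminal exists. For $Y\subseteq V(D)\setminus S$, let $D_Y$ be obtained from $D[Y]$ by adding a root $s$ and an arc $sy$ for each $y\in Y$ that has an in-neighbor in $S$.

\begin{defn}
The set $Y$ is a \emph{cover} of $S$ if it contains all terminals and $D_Y$ has an out-branching. A cover is \emph{locally optimal} if, in every out-branching of $D_Y$, all leaves are terminals.
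\end{defn}

The set $V(D)\setminus S$ is a cover. If exchanging some arcs of an out-branching turns a non-terminal into a leaf, then deleting that vertex gives a smaller cover. Hence a locally optimal cover exists. For a cover $Y$, domination always refers to $D_Y$ with root $s$.

\begin{lemma}\label{exit}
Let $Y$ be a locally optimal cover of $S$. For every $y\in Y$ there is a directed path inside $\Delta(y)$ from $y$ to a terminal. In particular, $S\cup Y$ is strong.
\end{lemma}
\begin{proof}
Choose $w\in\Delta(y)$ that dominates no vertex but itself. Then $D_Y-w$ has an out-branching rooted at $s$, and $w$ can be added to it as a leaf. So $w$ is a terminal, and Fact~\ref{dom}(b) gives the path. Thus, within $D[S\cup Y]$, every vertex of $Y$ reaches $S$ and is reachable from $S$. \qed
\end{proof}

Some locally optimal cover retains a third of the chromatic number.

\begin{lemma}\label{layer}
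Let $c$ be a positive integer and let $D$ be strong with $\chi(D)>3c$. Then in $D$ or in its converse there are a strong set $S$ and a locally optimal cover $Y$ of $S$ with $\chi(D[Y])>c$.
\end{lemma}
\begin{proof}
Let $S_0=Y_{-1}$ consist of one vertex. As long as $S_i\ne V(D)$, choose a locally optimal cover $Y_i$ of $S_i$ and put $S_{i+1}=S_i\cup Y_i$. We take the cover in $D$ when $i$ is even and in the converse of $D$ when $i$ is odd. By Lemma~\ref{exit} every $S_i$ is strong, and the sets $Y_i$ partition $V(D)$.

Of two consecutive steps, one adds all in-neighbors of the current set and the other adds all out-neighbors. So all neighbors of $S_i$ lie in $S_{i+2}$. Since $Y_i\subseteq S_{i+1}$, no arc joins $Y_i$ and $Y_j$ when $j\ge i+3$. If every $D[Y_i]$ were $c$-colorable, then using three palettes in turn would give $\chi(D)\le3c$. \qed
\end{proof}

Next we sort the arcs inside a cover. Given an ordering of the vertices, an arc is \emph{increasing} if its tail precedes its head.

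\begin{lemma}\label{sort}
Let $Y$ be a cover and let $T$ be an out-branching of $D_Y$. There are subdigraphs $G_0,G_1,G_2$ of $D[Y]$ with $\chi(D[Y])\le2\chi(G_0)\chi(G_1)\chi(G_2)$ such that
\begin{itemize}
\item[(a)] all arcs of $G_0$ are backward for $T$;
\item[(b)] for $i=1,2$, there is a preorder of $T$ in which all arcs of $G_i$ are increasing;
\item[(c)] for $i=1,2$, no vertex of a directed path of $G_i$ dominates another vertex of that path.
\end{itemize}
\end{lemma}
\begin{proof}
Let $d(v)$ be the number of vertices that dominate $v$. Split $Y$ by the parity of $d$, and let $X$ be a part with $\chi(D[Y])\le2\chi(D[X])$. If $xy$ is an arc, then every dominator of $y$ other than $y$ dominates $x$, so $d(y)\le d(x)+1$. Hence $d(y)\le d(x)$ for every arc $xy$ of $D[X]$.

Take a preorder of $T$, and obtain a second one by reversing the order of the children of every vertex. Two vertices, neither of which is an ancestor of the other, appear in opposite orders in these preorders. So every arc that is not backward is increasing in at least one of them. Let $G_0$ consist of the backward arcs of $D[X]$, and let $G_i$ consist of the arcs of $D[X]$ that are increasing in the $i$th preorder. Then (a) and (b) hold, and Fact~\ref{basic}(a) gives the inequality.

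Let $x$ come before $y$ on a directed path of $G_i$, where $i\in\{1,2\}$. Then $x$ does not dominate $y$, because $d(y)\le d(x)$. Also, $x$ precedes $y$ in a preorder, so $y$ does not dominate $x$ by Fact~\ref{dom}(c). \qed
\end{proof}

\section{Combinatorial Bounds for Ordered Digraphs}\label{cbsec}

We begin with increasing arcs. We need a copy of a given tree, together with a directed path that enters it at a given vertex and starts before the whole tree.

\begin{lemma}\label{ordered}
Let $F$ be an oriented tree with $m$ vertices and let $u\in V(F)$. Let $G$ be a digraph with ordered vertices in which all arcs are increasing, and suppose that $\chi(G)>m(2m+1)^{2m}$. Then $G$ contains a directed path $P=x_0x_1\ldots x_m$ and a copy of $F$ such that $u=x_m$ is their only common vertex and $x_0$ is the first vertex of $P\cup F$ in the ordering.
\end{lemma}
\begin{proof}
Name the vertices $1,\ldots,N$ in order and put $d=2m$. Let $\tau_0(v)=v$. Let $\tau_{j+1}(v)$ be the largest positive integer $\theta\le\tau_j(v)$ such that $v$ has at least $d$ in-neighbors and at least $d$ out-neighbors $w$ in $G$ with $\tau_j(w)\ge\theta$. If there is no such integer, put $\tau_{j+1}(v)=0$. Note that $\tau_{j+1}\le\tau_j$.

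We construct spanning subdigraphs $G=L_0\supseteq L_1\supseteq\cdots\supseteq L_m$ such that
\begin{equation}\label{mono}
\tau_j(v)\ge\tau_j(x)\quad\mbox{for every arc $xv$ of $L_j$.}
\end{equation}
This holds for $j=0$. To obtain $L_{j+1}$, delete from $L_j$
\begin{itemize}
\item[(i)] every arc whose head has out-degree less than $d$ in $L_j$, and
\item[(ii)] for every $v$, the $d$ arcs $xv$ of $L_j$ with the largest values $\tau_j(x)$, breaking ties arbitrarily (all arcs entering $v$, if there are fewer than $d$).
\end{itemize}
Let $xv$ be a remaining arc and put $\theta=\tau_j(x)$. By (\ref{mono}) we have $\tau_j(v)\ge\theta$. By (ii), $v$ has $d$ in-neighbors $w$ with $\tau_j(w)\ge\theta$. By (i) and (\ref{mono}), it has $d$ out-neighbors $w$ with $\tau_j(w)\ge\tau_j(v)\ge\theta$. Therefore
\begin{equation}\label{step}
\tau_{j+1}(v)\ge\tau_j(x)\quad\mbox{for every arc $xv$ of $L_{j+1}$,}
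\end{equation}
and this implies (\ref{mono}) for $j+1$.

The arcs in (i) form a $(d+1)$-colorable digraph. Indeed, the vertices of out-degree less than $d$ in $L_j$ can be colored greedily from last to first with $d$ colors, and one more color serves all other vertices. The arcs in (ii) form an acyclic digraph with in-degrees at most $d$, which is also $(d+1)$-colorable. Hence $\chi(L_j)\le(d+1)^2\chi(L_{j+1})$, and so $\chi(L_m)>m$. By Fact~\ref{basic}(b), $L_m$ has a directed path $P=x_0\ldots x_m$. By (\ref{step}),
\[
\tau_m(x_m)\ge\tau_{m-1}(x_{m-1})\ge\cdots\ge\tau_0(x_0)=x_0 .
\]

Map $u$ to $x_m$, and embed the other vertices of $F$ in order of their undirected distance from $u$. A vertex at distance $i$ is mapped to an unused vertex $w\notin V(P)$ with $\tau_{m-i}(w)\ge x_0$. This is possible because the image of its neighbor at distance $i-1$ has $d$ in-neighbors and $d$ out-neighbors satisfying this inequality, while fewer than $2m=d$ vertices are occupied. Every image $w$ satisfies $w=\tau_0(w)\ge x_0$. \qed
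\end{proof}

An ordered undirected graph has a \emph{$K_t$ interval minor} if it has $t$ disjoint intervals, every two of which are joined by an edge. The next lemma is due to Bourneuf, Cocquet, Tang and Thomass\'e \cite{BCTT}. For completeness we give a short proof in the spirit of their delayed decompositions.

\begin{lemma}\label{interval}
For every $t\ge2$ there is an integer $f(t)$ such that every ordered graph without a $K_t$ interval minor is $f(t)$-colorable.
\end{lemma}
\begin{proof}
Take $f(2)=1$. Put $c=f(t)$, and let $G$ have no $K_{t+1}$ interval minor. We show that $\chi(G)\le4c(2c+1)$. We may assume that $G$ is connected. We first observe the following.

\smallskip\noindent
$(*)$ \emph{Let $\cal J$ be a family of disjoint subintervals of an interval $B$, each containing a vertex with a neighbor outside $B$. Then $\cal J$ can be colored with $2c$ colors so that members joined by an edge get different colors.}
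\smallskip

Indeed, regard the members with a neighbor to the left of $B$ as the vertices of an ordered graph, two being adjacent if an edge of $G$ joins them. A $K_t$ interval minor of this graph, together with the interval of all vertices to the left of $B$, would give a $K_{t+1}$ interval minor of $G$. So $c$ colors suffice for these members. By symmetry, $c$ colors suffice for the others.

Let $X_0$ consist of the first vertex. Given $X_0,\ldots,X_j$, a \emph{$j$-gap} is a maximal interval disjoint from these sets. Let $X_{j+1}$ consist of the vertices that lie in a $j$-gap and have a neighbor outside that gap. By connectivity every gap contains such a vertex, so the sets $X_j$ partition $V(G)$. A vertex of $X_l$ with $l\ge j+2$ has all its neighbors in its own $j$-gap. In particular, it has none in $X_j$. It therefore suffices to color each $G[X_{j+1}]$ with $2c(2c+1)$ colors and to alternate two palettes.

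Applying $(*)$ to single vertices, we color the part of $X_{j+1}$ in each $j$-gap properly with $2c$ colors. For $j=0$ there is only one gap, and we are done. For $j\ge1$, every edge of $G[X_{j+1}]$ lies inside a $(j-1)$-gap $B$. Each $j$-gap in $B$, except possibly the last, is immediately followed by a vertex of $X_j\cap B$, and this vertex has a neighbor outside $B$. Extend these gaps by those vertices, apply $(*)$, and give the last gap a color of its own. This colors the $j$-gaps in $B$ with $2c+1$ colors so that gaps joined by an edge differ. Finally, color each vertex of $X_{j+1}$ by the pair consisting of its own color and that of its gap. \qed
\end{proof}

We can now deal with backward arcs.

\begin{lemma}\label{backward}
Let $T$ be an out-tree and let $G$ be a digraph on some of its vertices, all of whose arcs are backward for $T$. If $\chi(G)>f(4t+2)$, then $B_t$ has a model in $T\cup G$ with all its vertices in $T(v)$, for some $v\in V(G)$.
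\end{lemma}
\begin{proof}
Order $V(G)$ by a preorder of $T$ and put $N=4t+2$. By Lemma~\ref{interval} there are intervals $J_1<\cdots<J_N$ that are pairwise joined by arcs of $G$. For $i<j$, such an arc goes from $J_j$ to $J_i$. Its head is an ancestor of its tail, and so
\begin{equation}\label{anc}
\mbox{its head is an ancestor of all vertices of $J_l$, for $i<l<j$.}
\end{equation}
For $i<N$, let $p_i$ be the head of an arc from $J_N$ to $J_i$. By (\ref{anc}), the vertices $p_1,\ldots,p_{N-1}$ lie in this order on a directed path of $T$.

For $1\le a\le t$, let $I_a$ be the path of $T$ from $p_{4a-3}$ to $p_{4a-1}$, and let
\[
O_a=T(p_{4a-1})-V(T(p_{4a+1})).
\]
These two trees share only their root $p_{4a-1}$. Their union lies in $T(p_{4a-3})-V(T(p_{4a+1}))$, so the unions for different $a$ are disjoint. For $a<t$, the arc of $T$ entering $p_{4a+1}$ goes from $O_a$ to $I_{a+1}$.

For $a<b$, consider an arc of $G$ from $J_{4b}$ to $J_{4a-2}$. By (\ref{anc}), its tail is a descendant of $p_{4b-1}$. The tail also precedes $p_{4b+1}$, so it lies in $O_b$. Again by (\ref{anc}), the head is a descendant of $p_{4a-3}$ and an ancestor of $p_{4a-1}$, so it lies on $I_a$. This is a model of $B_t$ with all its vertices in $T(p_1)$. \qed
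\end{proof}

\section{Three Unavoidable Structures}\label{strsec}

\begin{theorem}\label{structure}
Let $F$ and $F'$ be oriented trees, let $u\in V(F)$ and $u'\in V(F')$, and let $t\ge1$. Every strong digraph of sufficiently large chromatic number has $\In(F,u)$, $\Out(F',u')$ or $B_t$ as a butterfly minor.
\end{theorem}
\begin{proof}
Let $n=\max\{|V(F)|,|V(F')|\}$ and $h=n(n+2)$. Put $c_0=f(4t+2)$ and $c_1=h(2h+1)^{2h}$. Let $D$ be strong with $\chi(D)>6c_0c_1^2$.

The digraph $B_t$ is isomorphic to its converse. The converse of $\Out(F',u')$ is $\In(F'',u')$, where $F''$ is the converse of $F'$. So by Lemma~\ref{layer} and symmetry, it suffices to find $\In(F,u)$ or $B_t$ when $D$ itself has a strong set $S$ with a locally optimal cover $Y$ such that $\chi(D[Y])>2c_0c_1^2$.

Take an out-branching $T$ of $D_Y$ and apply Lemma~\ref{sort}. If $\chi(G_0)>c_0$, then Lemma~\ref{backward} gives a model of $B_t$ that avoids the root $s$ and hence lies in $D[Y]$. We may therefore assume that $\chi(G_1)>c_1$. Fix a preorder of $T$ in which the arcs of $G_1$ are increasing.

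Form a tree $F^*$ from $F$ by adding, for each $v\in V(F)$, a directed path $Q_v$ on $n+1$ new vertices and an arc from $v$ to the first vertex of $Q_v$. This tree has $m\le h$ vertices. By Lemma~\ref{ordered}, $G_1$ contains a copy of $F^*$ and a directed path $P=x_0\ldots x_m$ that meets it only in $x_m=u$, with $x_0$ preceding all other vertices of $P\cup F^*$.

By Lemma~\ref{sort}(c) and Fact~\ref{dom}(a), each vertex of $F$ is dominated by at most one vertex of $Q_v$. Hence some vertex $e_v$ of $Q_v$ dominates no vertex of $F$. Shorten every $Q_v$ so that it ends at $e_v$, and let $W$ be what remains of $P\cup F^*$. We claim that
\begin{equation}\label{private}
\Delta(e_v)\cap V(W)=\{e_v\}\quad\mbox{for every $v\in V(F)$.}
\end{equation}
By Fact~\ref{dom}(c), all vertices of $\Delta(e_v)$ come after $x_0$. So $\Delta(e_v)$ is disjoint from $V(F)\cup\{x_0\}$. Every vertex of $W$ is the end of a directed path of $W$ that starts in $V(F)\cup\{x_0\}$. If such a path ends in $\Delta(e_v)$, then it contains $e_v$ by Fact~\ref{dom}(b). As $e_v$ has out-degree zero in $W$, the path ends at $e_v$. This proves (\ref{private}).

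By (\ref{private}) and Fact~\ref{dom}(a), the sets $\Delta(e_v)$ are pairwise disjoint. By Lemma~\ref{exit}, we can extend each $Q_v$ inside $\Delta(e_v)$ to a terminal, and then by one arc of $D$ into $S$. Call the resulting path $E_v$. Outside $S$, these paths are disjoint from each other and from $P\cup F$.

Let $R$ be the path of $T$ from $s$ to $x_0$. Its vertices other than $x_0$ precede $x_0$, so they lie neither in $W$ nor in any $\Delta(e_v)$. Replace its first arc $sy$ by an arc $s'y$ of $D$ with $s'\in S$. Since $S$ is strong, $D[S]$ has an in-branching rooted at $s'$.

We now have a model of $\In(F,u)$. Each vertex of $F$ is represented by itself. The in-tree of the apex is the in-branching of $D[S]$ together with all paths $E_v$. Its out-tree is the path $R$ followed by $x_0\ldots x_{m-1}$. The arcs to the apex are those from $v$ to the first vertex of $E_v$, and the arc from the apex is $x_{m-1}u$. \qed
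\end{proof}

\section{The Characterization}\label{charsec}

The necessary conditions come from acyclic digraphs that have an out-branching but very few kinds of cycles. In an acyclic digraph with a single vertex of in-degree zero, we take that vertex as the root. The next lemma uses Burling's recursion \cite{Burling}, with added arcs that keep all vertices reachable from the root.

\begin{lemma}\label{burling}
For every $k\ge1$ there is an acyclic digraph $A_k$ with a single vertex of in-degree zero such that $\chi(A_k)\ge k$ and the in-neighbors of every vertex form a chain.
\end{lemma}
\begin{proof}
Along with $A_k$ we construct a family of nonempty chains, called \emph{probes}, such that every proper coloring uses at least $k$ colors on some probe. Let $A_1$ have one vertex, which forms the only probe.

To obtain $A_{k+1}$, start with $A_k$ and do the following for each probe $P$. Add a new copy $A^P$ of $A_k$, and add an arc to its root from the vertex of $P$ that is dominated by all of $P$. For each probe $Q$ of $A^P$, add a new vertex $w_{P,Q}$ whose set of in-neighbors is $Q$. The probes of $A_{k+1}$ are all sets $P\cup Q$ and $P\cup\{w_{P,Q}\}$.

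The new digraph is acyclic and has a single vertex of in-degree zero. Domination is unchanged inside $A_k$ and inside each copy. Every vertex of $P$ dominates all of $A^P$ and all vertices $w_{P,Q}$. Hence all new probes and all in-neighborhoods are chains.

Given a proper coloring, choose a probe $P$ of $A_k$ and then a probe $Q$ of $A^P$, each with at least $k$ colors. If $P\cup Q$ has only $k$ colors, then $P$ and $Q$ have the same colors. In that case $P\cup\{w_{P,Q}\}$ has $k+1$ colors. \qed
\end{proof}

\begin{lemma}\label{short}
Every cycle of $A_k$ has a block of length one.
\end{lemma}
\begin{proof}
Suppose that all blocks of a cycle $C$ have length at least two. Each sink of $C$ has two in-neighbors on $C$, one of which dominates the other. Call the dominating one a \emph{gate}. Every gate is an inner vertex of a block. A gate is \emph{outer} if no other gate dominates it. Since $A_k$ is acyclic, we can choose an outer gate $x$ from which no other outer gate is reachable.

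Traverse $C$ as $x,w,y,\ldots,x^-,x$, where $w$ is the sink that follows $x$. Then $y\in\Delta(x)$ and $x^-x$ is an arc. By acyclicity, $x^-\notin\Delta(x)$. Let $a$ be the last vertex of the sequence $w,y,\ldots,x^-$ that lies in $\Delta(x)$. By Fact~\ref{dom}(b), the next arc of the traversal leaves $a$.

Continue the traversal from $a$ as long as the arcs point forward. We do not arrive at $x$, since $a$ is reachable from $x$. So we stop at a sink of $C$. Let $p$ be the vertex before this sink (possibly $p=a$) and $q$ the vertex after it. The sink is not $x^-$, so $q\ne x$. By the choice of $a$, we have $q\notin\Delta(x)$.

Suppose first that $q$ dominates $p$, so that $q$ is a gate. The directed path from $a$ to $p$ along $C$ avoids $q$, so $q$ dominates $a$ by Fact~\ref{dom}(b). Now both $q$ and $x$ dominate $a$, and $q\notin\Delta(x)$. By Fact~\ref{dom}(a), $q$ dominates $x$. This is impossible, as $x$ is outer.

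Hence $p$ dominates $q$. Then $p$ is a gate, and $p\notin\Delta(x)$ because $q\notin\Delta(x)$. Let $x'$ be an outer gate that dominates $p$. Then $x'\ne x$, and $x\notin\Delta(x')$ since $x$ is outer. There is a directed path from $x$ through $a$ to $p$, and it contains $x'$ by Fact~\ref{dom}(b). This contradicts the choice of $x$. \qed
\end{proof}

Let $D_k$ be obtained from $A_k$ by adding a vertex $\omega$, an arc from every vertex of $A_k$ to $\omega$, and an arc from $\omega$ to the root of $A_k$. Both $D_k$ and $B_k$ are strong and have chromatic number at least $k$.

\begin{lemma}\label{necessary}
Let $H$ have at least two cycles.
\begin{itemize}
\item[(a)] If $H^\circ$ is a butterfly minor of some $D_k$, then $H$ has an in-hub.
\item[(b)] If $H$ has an in-hub and $H^\circ$ is a butterfly minor of some $B_k$, then $H$ has at most two directed cycles.
\end{itemize}
\end{lemma}
\begin{proof}
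(a) Let $M$ be the subdigraph of $D_k$ formed by a model of $H^\circ$. We first show that no cycle of $M$ has a block of length one. Suppose that $pq$ is such a block. A non-root vertex of an in-tree has out-degree one in $M$, so the source $p$ lies in some $O_v$. Similarly, the sink $q$ lies in some $I_w$. No arc of the tree $I_v\cup O_v$ goes from $O_v$ to $I_v$, so $pq$ is the arc assigned to an arc $vw$ of $H^\circ$. One of $v,w$ is a subdivision vertex. Only two assigned arcs meet its tree, one entering and one leaving. The cycle must use both of them and the directed path between them, so it has no source or sink in this tree. This is a contradiction.

Since $A_k$ is acyclic, Lemma~\ref{short} now shows that every cycle of $M$ contains $\omega$. Let $z$ be the vertex of $H^\circ$ whose tree contains $\omega$. Considering lifts, we see that $z$ lies on all cycles of $H^\circ$. By Fact~\ref{basic}(c), $z$ is not a subdivision vertex.

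If $\omega$ were a non-root vertex of $O_z$, it would have in-degree one and out-degree at most one in $M$. Then $M$, and hence $H$, would have at most one cycle by Fact~\ref{basic}(c). So $\omega$ lies in $I_z$. Suppose that $z$ is a source of a cycle of $H^\circ$. The lift of this cycle meets $I_z\cup O_z$ only inside $O_z$, and it contains $\omega$. So $\omega$ is the root of $O_z$ and is a source of the lift. This is impossible, as $\omega$ has out-degree one in $D_k$. Thus $z$ is an in-hub of $H$.

(b) Let $z$ be an in-hub. Then $H^\circ-z$ is a forest, and each of its components receives at most one arc from $z$. So a directed cycle of $H^\circ$ is determined by the arc along which it enters $z$. Suppose that there are three directed cycles $C_1,C_2,C_3$. They enter $z$ from three distinct subdivision vertices $w_1,w_2,w_3$, and $w_i$ lies on $C_j$ only if $i=j$.

The lift of $C_i$ is a directed cycle of $B_k$. It contains the roots of the trees of $z$ and $w_i$, and it avoids the tree of $w_j$ for $j\ne i$. Its vertex set is an interval, because the only increasing arcs of $B_k$ join consecutive vertices. Two of the roots for $w_1,w_2,w_3$ lie on the same side of the root for $z$. The lift through the farther one then contains the nearer one, a contradiction. \qed
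\end{proof}

For the sufficiency, we match each condition with one outcome of Theorem~\ref{structure}.

\begin{lemma}\label{embed}
Let $J$ be a digraph.
\begin{itemize}
\item[(a)] If $J$ has an in-hub, then it is a butterfly minor of some $\In(F,u)$. If $J$ has an out-hub, then it is a butterfly minor of some $\Out(F',u')$.
\item[(b)] If $J$ has $t$ vertices and at most two directed cycles, then it is isomorphic to a subdigraph of $B_t$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $z$ be an in-hub. Every component of $J-z$ is an oriented tree and contains at most one out-neighbor of $z$. Add to $J-z$ a vertex $u$ with one arc to each component, choosing the out-neighbor of $z$ as its head when there is one. This gives an oriented tree $F$. In $\In(F,u)$, keep only those arcs to the apex $a$ that come from in-neighbors of $z$, and only those arcs from $u$ that go to out-neighbors of $z$. The arc $au$ is contractible, and contracting it gives $J$. The second statement follows by taking converses.

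(b) In an ear decomposition of a strong digraph, each ear creates a new directed cycle. So each strong component of $J$ is a single vertex, a directed cycle, or a directed cycle with one ear. In the last case, let the ear start at $x$. List the vertices of the cycle in their order, ending with $x$, and then list the inner vertices of the ear in their order. This is a Hamiltonian directed path of the component, and the two remaining arcs are backward for it. Such a path also exists in the first two cases. Concatenate these lists so that all arcs between components go from later vertices to earlier ones. This embeds $J$ in $B_t$. \qed
\end{proof}

\begin{theorem}\label{main}
For a nonempty digraph $H$ the following are equivalent.
\begin{itemize}
\item[(i)] All subdivisions of $H$ are unavoidable.
\item[(ii)] $H^\circ$ is unavoidable.
\item[(iii)] Either $H$ has at most one cycle, or $H$ has an in-hub, an out-hub and at most two directed cycles.
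\end{itemize}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), and suppose that $H$ has at least two cycles. For large $k$, the digraph $H^\circ$ is a butterfly minor of $D_k$, of the converse of $D_k$, and of $B_k$. Lemma~\ref{necessary}(a), applied to $H$ and to its converse, gives an in-hub and an out-hub. Lemma~\ref{necessary}(b) then bounds the number of directed cycles. So (iii) holds.

Assume (iii). Let $K$ be a subdivision of $H$ and put $J=K^\circ$. Since $K$ is a butterfly minor of $J$, it suffices to show that $J$ is unavoidable. If $H$ has no cycle, then every vertex of $J$ is both an in-hub and an out-hub. If $H$ has one cycle, then the same is true of a subdivision vertex on the cycle of $J$. Otherwise the hubs of $H$ are hubs of $J$. In all cases $J$ has at most two directed cycles. By Lemma~\ref{embed}, $J$ is a butterfly minor of each of $\In(F,u)$, $\Out(F',u')$ and $B_t$, for suitable $F,u,F',u',t$. Theorem~\ref{structure} completes the proof. \qed
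\end{proof}

\begin{rem}\label{shape}\rm
The digraphs in (iii) are easy to describe. Let $H$ have at least two cycles, an in-hub $z$ and an out-hub $r$. If $z=r$, then each component of $H-z$ is a tree with at most one arc from $z$ and at most one arc to $z$. So the cycles pairwise meet only in $z$. If $z\ne r$, then each component of $H-\{z,r\}$ is a tree joined by at most one arc to each hub, since otherwise some cycle would miss the other hub. So the union of the cycles consists of three or more internally disjoint oriented paths between $z$ and $r$. At most one of these paths has an arc leaving $z$, and at most one has an arc entering $r$.
\end{rem}

We finish with the consequences for topological minors.

\begin{corollary}\label{subcubic}
Let $H$ have in- and out-degrees at most two and total degrees at most three. All subdivisions of $H$ are topologically unavoidable if and only if either $H$ has at most one cycle, or the union of its cycles consists of three internally disjoint oriented paths between a vertex of in-degree two and a vertex of out-degree two.
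\end{corollary}
\begin{proof}
Every subdivision $J$ of $H$ satisfies the same degree bounds, and a model of such a digraph $J$ contains a subdivision of $J$. Indeed, if $v$ has out-degree two, place it at the last common vertex of the paths in $O_v$ from the root to the tails of its two assigned arcs. Treat the vertices of in-degree two symmetrically, and place every other vertex at its root. So for these digraphs the two notions of unavoidability coincide.

By Remark~\ref{shape} and the degree bounds, condition (iii) of Theorem~\ref{main} implies the stated condition. Conversely, given the three paths, their end of in-degree two is an in-hub and their other end is an out-hub. One of the three cycles has the in-hub as a sink, so at most two cycles are directed. \qed
\end{proof}

\begin{corollary}\label{strongH}
Let $H$ be a strong digraph with at least two vertices. All subdivisions of $H$ are topologically unavoidable if and only if $H$ is a directed cycle or a $(2+1)$-bispindle.
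\end{corollary}
\begin{proof}
The condition is sufficient by Corollary~\ref{subcubic}. For the necessity, Theorem~\ref{main} shows that $H$ has at most two directed cycles. So $H$ is a directed cycle with at most one ear. If the two ends of the ear coincide, then $H$ has two arc-disjoint directed cycles. In that case no $D_k$ contains a subdivision of $H$, since all directed cycles of $D_k$ use the arc leaving $\omega$. If the ends differ, then $H$ is a $(2+1)$-bispindle. \qed
\end{proof}

\section{Discussion and Open Problems}\label{dopsec}

We have determined the digraphs all of whose subdivisions are butterfly minors of every strong digraph of large chromatic number.

All three outcomes of Theorem~\ref{structure} are needed. Let $H$ consist of two transitive triangles glued at their sources. By Lemma~\ref{embed}, $H^\circ$ is a butterfly minor of some $\Out(F',u')$ and of some $B_t$. By Lemma~\ref{necessary}(a), it is not a butterfly minor of any $D_k$. So the first outcome cannot be dropped, and by symmetry neither can the second. For the third outcome, take three directed cycles glued at a vertex and use Lemmas~\ref{embed}(a) and~\ref{necessary}(b).

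Strong connectivity cannot be weakened to the existence of an out-branching. By Lemma~\ref{short}, the digraphs $A_k$ contain no subdivision of any cycle whose blocks all have length at least two.

\medskip
Three questions remain. The first is to extend Corollary~\ref{subcubic} to arbitrary degrees. Condition (iii) is still necessary there, but it is no longer sufficient. For example, the $(3+0)$-bispindles are unavoidable by Theorem~\ref{main}, but they are not topologically unavoidable by \cite{CHLL}.

The second concerns digraphs whose arcs are not subdivided. Theorem~\ref{main} decides whether $H^\circ$ is unavoidable for every $H$. When the answer is negative, the theorem does not decide whether $H$ itself is unavoidable, because $A_k$ does contain cycles with a block of length one.

The third is quantitative. Our bound is doubly exponential in the order of the digraph to be found, and the second exponential comes only from Lemma~\ref{interval}. We do not know whether Theorem~\ref{structure} holds with a polynomial bound.

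\end{document}
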